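\documentclass[letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\Hhat}{\widehat{\mathsf{H}}}
\newcommand{\Fsf}{\mathsf{F}}
\newcommand{\msf}{\mathsf{m}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\abs}[1]{\left|#1\right|}
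\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Commensurability via finite entropy random walks]{Commensurability rigidity via random walks\\ of finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim and Zimmer proved that, for a proper action on a Gromov hyperbolic space, two non-elementary random walks with finite first moments and non-singular stationary measures generate commensurable subgroups. We show that finite entropy suffices, with no moment condition, and that properness can be replaced by the existence of a WPD element. Moreover, a hypothesis on just one of the walks confines the other to a fixed finite-index overgroup. Both the entropy and the first moment conditions are optimal. For finitely generated subgroups, moments of order $2/3$ suffice. As an application, a fiber subgroup of a closed hyperbolic 3-manifold carries a random walk with finite $q$-th moment whose stationary measure is non-singular to the Lebesgue measure if and only if $q<1/2$.
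\end{abstract}

\maketitle

\section{Introduction}

Two subgroups of a group are \emph{commensurable} if their intersection has finite index in each of them. By a theorem of Susskind and Swarup \cite{SS}, a non-elementary geometrically finite subgroup of a Kleinian group is determined up to commensurability by its limit set. This fails for general subgroups, as normal subgroups show. Kim and Zimmer recovered rigidity by replacing the limit set with the stationary measure of a random walk.

To state their result, let $\Gsf$ be a countable group acting by isometries on a separable geodesic Gromov hyperbolic space $(X,\dist)$, which need not be proper. (Separability is harmless, see \cite[Remark 1.3]{KZ}.) Fix $o\in X$ and write $\abs{g}:=\dist(o,go)$. We call a probability measure $\msf$ on $\Gsf$ \emph{non-elementary} if the semigroup generated by its support contains two loxodromic elements with disjoint fixed point sets. For such $\msf$, Maher and Tiozzo \cite[Theorem 1.1]{MT} showed that the random walk
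$$
w_n:=g_1\cdots g_n,\qquad g_i \text{ independent with law } \msf,
$$
almost surely converges, in the sense that $w_no$ tends to a point of $\partial X$. The law $\nu$ of this point, called the \emph{hitting measure}, is non-atomic and is the unique probability measure on $\partial X$ which is \emph{$\msf$-stationary}, i.e., satisfies $\msf*\nu=\nu$. The \emph{$q$-th moment} and the \emph{entropy} of $\msf$ are
$$
\sum_{g\in\Gsf}\abs{g}^q\msf(g)\qquad\text{and}\qquad \Ent(\msf):=-\sum_{g\in\Gsf}\msf(g)\log\msf(g).
$$
The action is \emph{metrically proper} if $\{g\in\Gsf:\abs{g}\le r\}$ is finite for all $r$.

\begin{theorem}[{Kim--Zimmer \cite[Theorem 1.2]{KZ}}]\label{thm:KZ}
Suppose the $\Gsf$-action on $X$ is metrically proper, and $\msf_1,\msf_2$ are non-elementary and both have finite first moments. If their hitting measures are not singular, then the subgroups $\ip{\supp\msf_1}$ and $\ip{\supp\msf_2}$ are commensurable.
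\end{theorem}

They also gave counterexamples with finite moments of all orders less than $1/2$ \cite[Section 6]{KZ}. In this paper we remove the moment condition for walks of finite entropy, and we study the range between the exponents $1/2$ and $1$.

\subsection{Gromov hyperbolic spaces}

A loxodromic element $f\in\Gsf$ is \emph{WPD} \cite{BF} if for every $r>0$ the set
$$
\{g\in\Gsf:\dist(o,go)\le r\text{ and }\dist(f^ko,gf^ko)\le r\}
$$
is finite for all large $k$. We call $\msf$ a \emph{WPD measure} if it is non-elementary and the semigroup generated by its support contains a WPD element. If the action is metrically proper or acylindrical, every non-elementary measure is a WPD measure. For a metrically proper action, it is enough that the \emph{group} $\ip{\supp\msf}$ is non-elementary, see \cite[Section 2.4.1]{KZ}.

With $\Hsf:=\ip{\supp\msf}$, let $[\nu]$ denote the measure class of $\sum_{h\in\Hsf}c_h\,h\nu$, where $c_h>0$ are any summable weights. Our main result is the following.

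\begin{theorem}\label{thm:main}
Suppose $\msf$ is a WPD measure on $\Gsf$ which has finite entropy or finite first moment. Let $\nu$ be its hitting measure and $\Hsf:=\ip{\supp\msf}$. Then the stabilizer $\Hhat<\Gsf$ of $[\nu]$ has the following properties.
\begin{enumerate}
\item $\Hhat$ contains $\Hsf$ with finite index. There is an $\Hhat$-invariant Borel set $A$ with $\nu(A)=1$ and $gA\cap A=\emptyset$ for all $g\in\Gsf\smallsetminus\Hhat$.
\item Let $\msf'$ be any probability measure on $\Gsf$ with a stationary probability measure $\nu'$ that is not singular to $\nu$, and let $\Hsf':=\ip{\supp\msf'}$. Then
$$
[\Hsf':\Hsf'\cap\Hsf]<+\infty .
$$
If $\nu'$ is a hitting measure (e.g.\ $\msf'$ is non-elementary), then $\Hsf'<\Hhat$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the tails of $\msf'$. Applying the theorem twice gives the following extension of Theorem \ref{thm:KZ}.

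\begin{corollary}\label{cor:comm}
Suppose $\msf_1,\msf_2$ are WPD measures on $\Gsf$, each having finite entropy or finite first moment. If their hitting measures are not singular, then $\ip{\supp\msf_1}$ and $\ip{\supp\msf_2}$ are commensurable.
\end{corollary}

When $\#\{g:\abs{g}\le r\}$ grows at most exponentially, as for hyperbolic groups and Kleinian groups, finite first moment implies finite entropy. On the other hand, a measure of finite entropy can have arbitrarily heavy tails.

Kim and Zimmer deduce Theorem \ref{thm:KZ} from a general result about ``well-behaved'' random walks \cite[Theorem 2.1]{KZ}. We strengthen that result too: in Theorem \ref{thm:well-behaved} we remove all hypotheses on one of the two walks, as well as the hypothesis of positive drift.

Neither integrability condition in Theorem \ref{thm:main} or Corollary \ref{cor:comm} can be replaced by a sublinear one, even for the free group $\Fsf_2$ acting on its Cayley tree.

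\begin{theorem}\label{thm:sharp}
Suppose $\varphi:[0,+\infty)\to[0,+\infty)$ is non-decreasing and $\varphi(t)/t\to0$ as $t\to+\infty$. Then there exist symmetric non-elementary probability measures $\msf,\msf'$ on $\Fsf_2$ with the same hitting measure such that
\begin{itemize}
\item $\ip{\supp\msf}$ is a normal subgroup of infinite index in $\ip{\supp\msf'}$,
\item $\msf'$ has a finite exponential moment, and
\item $\displaystyle\sum_{g\in\supp\msf}\big(\varphi(\abs{g})+\varphi(-\log\msf(g))\big)\,\msf(g)<+\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The geometric hypotheses cannot be dropped either.
\begin{enumerate}
\item Let $\Fsf_2\times\Zb$ act on the tree through its first factor, so that there is no WPD element. The simple random walks on $\Fsf_2$ and on $\Fsf_2\times\Zb$ have the same hitting measure.
\item Let $\Fsf_2\times\Fsf_2$ act on the product of two trees, and let $\mu$ be uniform on a free basis of $\Fsf_2$. Then $\mu\otimes\mu$ and $\mu\otimes\mu^{*2}$ have the same hitting measure on $\partial\Fsf_2\times\partial\Fsf_2$. Comparing exponent sums in the two factors shows that they generate non-commensurable subgroups.
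\end{enumerate}
\end{remark}

\subsection{Finitely generated subgroups}

The subgroups in Theorem \ref{thm:sharp} are infinitely generated. Under finite generation one can go below the first moment.

\begin{theorem}\label{thm:fractional}
Let $0<p\le1$ and $0<q<1$ satisfy $p/2+q\ge1$. Assume
\begin{itemize}
\item $\msf$ is a WPD measure with finite $q$-th moment and $\Hsf:=\ip{\supp\msf}$,
\item $\msf'$ is a non-elementary measure with finite $p$-th moment, and
\item $\Hsf':=\ip{\supp\msf'}$ is finitely generated.
\end{itemize}
If the hitting measures of $\msf$ and $\msf'$ are not singular, then $[\Hsf':\Hsf'\cap\Hsf]<+\infty$.
\end{theorem}

In particular, for finitely generated subgroups, moments of order $2/3$ suffice in Theorem \ref{thm:KZ}. For $p=1$, the exponent $q=1/2$ is optimal by the examples in \cite[Section 6]{KZ}. We do not know whether the condition $p/2+q\ge1$ is optimal when $p<1$.

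\subsection{Fibered hyperbolic 3-manifolds}

Suppose $\Gamma\backslash\Hb^3$ is a closed hyperbolic 3-manifold that fibers over the circle with connected fiber $\Sigma$, so $\Gamma/\pi_1(\Sigma)\cong\Zb$. Moments are taken for the metric on $\Hb^3$. A $\Gamma$-quasi-invariant measure is \emph{totally ergodic} if every finite-index subgroup of $\Gamma$ acts ergodically.

\begin{corollary}\label{cor:fiber}
In the following, $\msf$ denotes a probability measure with $\ip{\supp\msf}=\pi_1(\Sigma)$ and $\nu$ denotes its hitting measure on $\partial\Hb^3$.
\begin{enumerate}
\item If $\msf$ has finite entropy, then $\nu$ is singular to the hitting measure of every non-elementary measure on $\Gamma$ that is not supported in $\pi_1(\Sigma)$. It is also singular to every totally ergodic $\Gamma$-quasi-invariant measure.
\item Let $\nu'$ be the Lebesgue measure on $\partial\Hb^3$, or the hitting measure of a symmetric measure with finite second moment whose support generates $\Gamma$. For $q>0$, there exists $\msf$ with finite $q$-th moment and $\nu$ not singular to $\nu'$ if and only if $q<1/2$.
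\end{enumerate}
\end{corollary}

Singularity between the stationary measures of $\pi_1(\Sigma)$ and $\Gamma$ was proved by Gadre--Maher--Pfaff--Uyanik when both walks have exponential moments, and by Kim--Zimmer when both have first moments (see \cite[Corollary 1.6 and Remark 1.8]{KZ}). Totally ergodic measures were considered by Hamenst\"adt \cite{Ham}. She proved that they are singular to Cannon--Thurston images of measure classes induced by geodesic currents, and applied this to walks with finite first moment for a word metric on $\pi_1(\Sigma)$.

\subsection{Mapping class groups}

Let $\Sigma$ be a closed orientable surface of genus at least two. Kaimanovich and Masur \cite{KM} showed that a random walk whose support generates a non-elementary subgroup of $\Mod(\Sigma)$ has a hitting measure on Thurston's boundary $\PMF$. The following extends \cite[Theorem 1.9]{KZ}, where both walks have finite first moments for the Teichm\"uller metric.

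\begin{corollary}\label{cor:MCG}
Suppose $\Hsf=\ip{\supp\msf}<\Mod(\Sigma)$ is non-elementary, and $\msf$ has finite entropy or finite first moment for the curve graph. Then there is a subgroup $\Hhat<\Mod(\Sigma)$ containing $\Hsf$ with finite index such that: if $\ip{\supp\msf'}$ is non-elementary and the hitting measures of $\msf$ and $\msf'$ on $\PMF$ are not singular, then $\supp\msf'\subset\Hhat$.
\end{corollary}

\subsection{Organization}

The proof in \cite{KZ} shows that a typical geodesic spends most of its time near the random walk. This can fail without a first moment. Instead, we compare a single random walk with its own translates, and show that typical paths in only boundedly many cosets of $\Hsf$ can share an endpoint. Section \ref{sec:criterion} shows that this property implies rigidity. Section \ref{sec:marks} contains the hyperbolic geometry and the case of finite first moment.

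Section \ref{sec:entropy} treats finite entropy. The point is that two paths with the same endpoint must often come close to each other, since the rare long steps of one path carry too little information to conceal many steps of the other. Here we borrow from the ``pin down'' method of Chawla--Forghani--Frisch--Tiozzo \cite{CFFT} the idea that the long steps and the positions along the geodesic can be recorded with little entropy. Theorem \ref{thm:fractional} is proved in Section \ref{sec:fractional}, and the examples are constructed in Section \ref{sec:examples}.

\section{Finite multiplicity and a general rigidity theorem}\label{sec:criterion}

Given a probability measure $\msf$ on a countable group $\Gsf$, let $\Hsf:=\ip{\supp\msf}$ and $(\Omega,\Pb):=(\Gsf^{\Zb},\msf^{\Zb})$. Let $S$ be the left shift on $\Omega$, which is ergodic. For $\gb=(g_n)\in\Omega$, define $w_n=w_n(\gb)$ for all $n\in\Zb$ by $w_0=e$ and $w_n=w_{n-1}g_n$. Then $w_k(S^n\gb)=w_n^{-1}w_{n+k}$.

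\subsection{The criterion}

Suppose $\Gsf$ acts by homeomorphisms on a second countable Hausdorff space $Y$. A \emph{boundary map} for $\msf$ is an a.e.\ defined measurable map $\zeta:\Omega\to Y$ which depends only on $(g_n)_{n\ge1}$ and satisfies $\zeta(\gb)=g_1\zeta(S\gb)$. We call its law $\nu$ a \emph{hitting measure}. In all our applications $\zeta=\lim_{n\to+\infty}w_no$.

We say that $\msf$ has \emph{finite multiplicity} if there is a conull set $\Omega_0\subset\Omega$ with
$$
\sup_{y\in Y}\#\{a\Hsf: a\in\Gsf,\ y\in a\,\zeta(\Omega_0)\}<+\infty .
$$
This is a measurable analogue of the finite height of quasiconvex subgroups \cite{GMRS}.

\begin{proposition}\label{prop:criterion}
If $\msf$ has finite multiplicity, then conclusions (1) and (2) of Theorem \ref{thm:main} hold on $Y$.
\end{proposition}

\begin{proof}
Let $\lambda:=\sum_{g\in\Gsf}c_g\,g\nu$ with positive summable weights. This measure is $\Gsf$-quasi-invariant. By Lusin's theorem, $\zeta(\Omega_0)$ contains a $\sigma$-compact $\nu$-conull set. Intersecting it with $\{d\nu/d\lambda>0\}$ gives a Borel set $Y_0\subset\zeta(\Omega_0)$ such that $\nu$ is equivalent to $\lambda|_{Y_0}$. Then $[\nu]$ is the class of $\lambda|_{\Hsf Y_0}$. By finite multiplicity,
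$$
\Phi(y):=\{a\Hsf: y\in a\Hsf Y_0\}
$$
defines a $\Gsf$-equivariant Borel map from $Y$ to the countable set of finite subsets of $\Gsf/\Hsf$.

Let $\nu'$ be any $\msf'$-stationary probability measure on $Y$ and $\Hsf':=\ip{\supp\msf'}$. We claim that $\Phi_*\nu'$ is $\Hsf'$-invariant. This is the maximum principle, used similarly in \cite[Section 5]{KZ}. The atoms of maximal mass of the stationary measure $\Phi_*\nu'$ form a finite set. It is mapped into itself by $(\supp\msf')^{-1}$, so it is $\Hsf'$-invariant. Removing it leaves a stationary measure, and repeating the argument proves the claim.

Suppose moreover that $\nu'$ is the law of a boundary map $\zeta'$ for $\msf'$. For a finite set $F\subset\Gsf/\Hsf$, the conditional probability that $\Phi(\zeta')=F$, given the first $n$ steps of the $\msf'$-walk $(w'_n)$, is $\Phi_*\nu'(\{(w'_n)^{-1}F\})=\Phi_*\nu'(\{F\})$. By L\'evy's zero-one law this number is $0$ or $1$. So in this case $\Phi$ is $\nu'$-a.e.\ equal to a single set, which is fixed by $\Hsf'$.

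In particular, $\Phi$ is $\nu$-a.e.\ equal to an $\Hsf$-invariant finite set $F$, and $F$ contains the coset $\Hsf$ because $\nu(Y_0)=1$. Let $\Hhat$ be the stabilizer of $F$ and $A:=\Phi^{-1}(F)$. Then $[\Hhat:\Hsf]\le\#F$, the set $A$ is $\Hhat$-invariant, and $gA\cap A=\emptyset$ for $g\notin\Hhat$. Since $A\subset\Hsf Y_0$ is $\Hsf$-invariant and $\nu$-conull, $[\nu]$ is the class of $\lambda|_A$. Hence $\Hhat$ is the stabilizer of $[\nu]$, which proves (1).

If $\nu'$ is not singular to $\nu$, then $\nu'(A)>0$. So $F$ is an atom of the $\Hsf'$-invariant probability measure $\Phi_*\nu'$, and its $\Hsf'$-orbit is finite. As $\Hsf\in F$, the orbit $\Hsf'\Hsf/\Hsf$ is finite too. If $\nu'$ is a hitting measure, then $F$ is the only atom and $\Hsf'<\Hhat$. This proves (2).
\end{proof}

\subsection{Well-behaved random walks}

We recall the setting of \cite[Section 2]{KZ}. In this subsection only, $X$ is an arbitrary geodesic metric space. It is an open dense subset of a second countable Hausdorff space $\overline X$, the isometric $\Gsf$-action extends continuously to $\overline X$, and $\partial X:=\overline X\smallsetminus X$. A $\Gsf$-equivariant map $P$ assigns to each pair of points of $\partial X$ a possibly empty set of oriented bi-infinite quasi-geodesics, all with the same constants. The measure $\msf$ is \emph{well-behaved} if the following hold.
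\begin{enumerate}[label=(W\arabic*)]
\item Almost surely, $w_no$ and $w_{-n}o$ converge as $n\to+\infty$ to points $\zeta$ and $\hat\zeta$ of $\partial X$. The law of $\zeta$ is denoted by $\nu$.
\item The law of $\hat\zeta$ has no atoms.
\item Almost surely, $P(\hat\zeta,\zeta)\ne\emptyset$ and $\sup_{\sigma\in P(\hat\zeta,\zeta)}\dist(o,\sigma)<+\infty$.
\item Almost surely, for all $\sigma\in P(\hat\zeta,\zeta)$, any sequence at bounded distance from $\sigma(t_n)$ converges to $\zeta$ if $t_n\to+\infty$, and to $\hat\zeta$ if $t_n\to-\infty$.
\item There is $\kappa>0$ such that for $\nu$-a.e.\ $y$ and all $y_1,y_2\ne y$, any $\sigma_1\in P(y_1,y)$ and $\sigma_2\in P(y_2,y)$ have positive half-lines lying in the $\kappa$-neighborhoods of each other.
\end{enumerate}

\begin{theorem}\label{thm:well-behaved}
Suppose the $\Gsf$-action on $X$ is metrically proper, and $\msf$ is well-behaved with finite first moment. Then $\msf$ has finite multiplicity. Hence conclusions (1) and (2) of Theorem \ref{thm:main} hold.
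\end{theorem}

\begin{proof}
By (W1) the walk is transient. So by (W3) there is $R>0$ such that
$$
E:=\{w_n\ne e\text{ for all }n\ge1\}\cap\{\dist(o,\sigma)<R\text{ for all }\sigma\in P(\hat\zeta,\zeta)\}
$$
has probability $\theta>0$. Let $\Omega_0$ consist of those $\gb$ for which the statements in (W1), (W3), (W4) hold, (W5) holds at $y=\zeta(\gb)$, $\hat\zeta(\gb)\ne\zeta(\gb)$, the set $\{n\ge0:S^n\gb\in E\}$ has density $\theta$, and $\limsup\abs{w_n}/n\le\Eb\abs{g_1}$. This set is conull by (W2), the independence of $\hat\zeta$ and $\zeta$, and the ergodic theorem.

Let $\gb\in\Omega_0$ and $\sigma\in P(\hat\zeta(\gb),\zeta(\gb))$. The elements $w_n$ with $n\ge 0$ and $S^n\gb\in E$ are distinct, and each $w_no$ is within $R$ of a point $\sigma(t_n)$. Properness gives $\abs{t_n}\to+\infty$, and then (W4) gives $t_n\to+\infty$.

Now suppose $a_1\zeta(\gb^1)=\dots=a_k\zeta(\gb^k)$ with $\gb^l\in\Omega_0$ and distinct cosets $a_l\Hsf$. We can assume $a_1=e$. Fix $\sigma\in P(\hat\zeta(\gb^1),\zeta(\gb^1))$. The elements $a_lw_n(\gb^l)$ with $1\le l\le k$, $n\ge0$, and $S^n\gb^l\in E$ are distinct. By (W5), all but finitely many of them lie in
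$$
U:=\{g\in\Gsf:\dist(go,\sigma)\le R+\kappa\}.
$$
Cover the $(R+\kappa)$-neighborhood of $\sigma$ by balls of a uniform radius centered at the points $\sigma(t)$, $t\in\Zb$. By properness, $\#\{g\in U:\abs{g}\le r\}\le Cr+O(1)$, where $C$ does not depend on $\sigma$. Counting the above elements with $n\le N$ and letting $N\to+\infty$ gives $k\theta\le C\,\Eb\abs{g_1}$.
\end{proof}

\section{Random walks mark geodesics}\label{sec:marks}

From now on $X$ is Gromov hyperbolic, as in the introduction. We write $\ip{x,y}_p$ for the Gromov product. It is extended to $X\cup\partial X$ by taking the infimum of lower limits over sequences converging to the given points. Fix $\delta\ge1$ such that for all $p,x\in X$ and $y,z,z'\in X\cup\partial X$,
\begin{gather}
\ip{y,z'}_p\ge\min\{\ip{y,z}_p,\ip{z,z'}_p\}-\delta,\label{eqn:hyp}\\
\dist(p,x)-\delta\le\ip{x,z}_p+\ip{p,z}_x\le\dist(p,x).\label{eqn:sum}
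\end{gather}
See \cite[Chapter 3]{DSU} for these standard facts.

\subsection{Aligned segments}

Given $f\in\Gsf$, $r\ge\delta$, $p\in X$, and $z\in X\cup\partial X$, let
$$
Z_r(p,z):=\{u\in\Gsf:\ip{p,ufo}_{uo}\le r\text{ and }\ip{uo,z}_{ufo}\le r\}.
$$
These are the elements $u$ for which the segment from $uo$ to $ufo$ lies along the way from $p$ to $z$. This kind of alignment is familiar from Gou\"ezel's pivoting technique \cite{Gou}. Note that $gZ_r(p,z)=Z_r(gp,gz)$.

\begin{lemma}\label{lem:geometry}
Suppose $\abs{f}\ge6r$. Write $Z:=Z_r(p,z)$ and $t(x):=\dist(p,x)$.
\begin{enumerate}[label=(\alph*)]
\item If $u\in Z$ and $z\in X$, then $t(z)\ge t(uo)+1$.
\item If $x,y\in Zo\cup Zfo$, then $\dist(x,y)\le\abs{t(x)-t(y)}+8r$.
\item If $u\in Z$, $p'\in X$, and $t(uo)>t(p')+2r$, then $u\in Z_{2r}(p',z)$.
\item If $u,v,u'\in Z$ and $t(uo)\le t(vo)\le t(u'o)-\abs{f}$, then $v\in Z_{5r}(uo,u'o)$.
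\item If $u,v\in Z$ and $\abs{t(uo)-t(vo)}\le1$, then $u^{-1}v$ moves each of $o$ and $fo$ by at most $11r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in Z$. The first defining inequality gives
\begin{equation}\label{eqn:forward}
t(uo)+\abs{f}-2r\le t(ufo)\le t(uo)+\abs{f}.
\end{equation}
By Equation \eqref{eqn:sum}, both $\ip{p,uo}_{ufo}$ and $\ip{ufo,z}_{uo}$ are at least $\abs{f}-2r>2r$. So Equation \eqref{eqn:hyp} and the definition of $Z$ force $\ip{p,z}_x\le2r$ for $x\in\{uo,ufo\}$. Therefore
$$
\ip{x,z}_p\ge t(x)-3r\quad\text{for all }x\in Zo\cup Zfo.
$$
If $z\in X$, then $t(z)\ge\ip{ufo,z}_p\ge t(uo)+\abs{f}-5r$, which gives (a). For $x,y$ as in (b), Equation \eqref{eqn:hyp} gives $\ip{x,y}_p\ge\min\{t(x),t(y)\}-4r$, which is (b).

In (c) we have $\ip{p,p'}_{uo}\ge t(uo)-t(p')>2r$, so Equation \eqref{eqn:hyp} forces $\ip{p',ufo}_{uo}\le2r$. In (d), note that $t(vfo)\le t(u'o)$. By (b) and the triangle inequality, each of
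\begin{align*}
2\ip{uo,vfo}_{vo}&=\abs{f}+\dist(uo,vo)-\dist(uo,vfo),\\
2\ip{vo,u'o}_{vfo}&=\abs{f}+\dist(vfo,u'o)-\dist(vo,u'o)
\end{align*}
is at most $\abs{f}+t(vo)-t(vfo)+8r\le10r$. Finally, (e) follows from (b) and Equation \eqref{eqn:forward}.
\end{proof}

\subsection{Marked times}\label{subsec:marked}

Let $\msf$ be a WPD measure, and let $f_0$ be a WPD element in the semigroup generated by its support. We may replace $\msf$ by $\frac12(\msf+\delta_e)$, and afterwards by a convolution power. This changes neither $\Hsf$ nor $\nu$, and it preserves the finiteness of the entropy and of each moment. So assume $\msf(e)>0$.

The forward and the backward walks converge to $\partial X$ with non-atomic limit laws. So almost surely their limits are not fixed points of $f_0$. Hence there is $D\ge2\delta$ such that the events
\begin{align*}
E^-&:=\{\ip{w_io,f_0^ko}_o\le D/2\text{ for all }i\le0,\ k\ge0\},\\
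E^+&:=\{\ip{f_0^{-k}o,w_jo}_o\le D/2\text{ for all }j\ge0,\ k\ge0\}
\end{align*}
have positive probability. Fix a positive power $f$ of $f_0$ such that $\abs{f}\ge30D$ and
$$
B:=\#\{g\in\Gsf:\dist(o,go)\le55D\text{ and }\dist(fo,gfo)\le55D\}<+\infty.
$$
We use this $f$ to define the sets $Z_r$. By Lemma \ref{lem:geometry}(e), for every $z\in X\cup\partial X$ and every interval $I$ of length $\ell$,
\begin{equation}\label{eqn:packing}
\#\{u\in Z_{5D}(o,z):\abs{u}\in I\}\le B(\ell+1).
\end{equation}

Passing to a convolution power, assume also that $\msf(f)>0$. The new walk is a subsequence of the old one, so $E^\pm$ still have positive probability. \emph{We keep these normalizations through Section \ref{sec:fractional}.} By independence,
$$
E:=E^-\cap\{g_1=f\}\cap S^{-1}E^+
$$
has probability $\theta>0$. Call $n$ a \emph{marked time} of $\gb$ if $S^n\gb\in E$. Almost surely the marked times have density $\theta$. (The ergodic theorem is used in a similar way in \cite{KM} and \cite[Section 3]{KZ}.) By the definition of $E$, if $n\ge0$ is marked, then
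\begin{equation}\label{eqn:marked}
w_n\in Z_{D/2}(o,z)\quad\text{for all }z\in\{w_jo:j>n\}\cup\{\zeta(\gb)\}.
\end{equation}

A \emph{chain toward} $\xi\in\partial X$ is a finite or infinite sequence $u_0,u_1,\dots$ in $Z_D(o,\xi)$ with $\abs{u_j}\ge\abs{u_{j-1}}+1$ for all $j\ge 1$. Its \emph{steps} are the elements $b_j:=u_{j-1}^{-1}u_j$. By Lemma \ref{lem:geometry}(b),
\begin{equation}\label{eqn:additive}
\abs{b_j}-8D\le\abs{u_j}-\abs{u_{j-1}}\le\abs{b_j}.
\end{equation}

\begin{lemma}\label{lem:chains}
Suppose $\zeta(\gb)$ exists. The elements $w_n$, for marked $n\ge0$, form a chain toward $\zeta(\gb)$. For every $a\in\Gsf$, the elements $aw_n$, for all sufficiently large marked $n$, form a chain toward $a\zeta(\gb)$.
\end{lemma}

\begin{proof}
The first claim follows from Equation \eqref{eqn:marked} and Lemma \ref{lem:geometry}(a). If $\abs{w_n}>\abs{a}+D$, then Lemma \ref{lem:geometry}(c) with $p'=a^{-1}o$ turns Equation \eqref{eqn:marked} into $aw_n\in Z_D(o,az)$. So the second claim follows in the same way.
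\end{proof}

\begin{proposition}\label{prop:moment}
If $\msf$ has finite first moment, then it has finite multiplicity.
\end{proposition}

\begin{proof}
Let $\Omega_0$ be the conull set on which $\zeta$ exists, the marked times have density $\theta$, and $\limsup\abs{w_n}/n\le\Eb\abs{g_1}$. Suppose $a_l\zeta(\gb^l)=\xi$ for $1\le l\le k$, with $\gb^l\in\Omega_0$ and distinct cosets $a_l\Hsf$. By Lemma \ref{lem:chains}, the marked times in $[0,N]$ give $k\theta N+o(N)$ distinct elements $u\in Z_D(o,\xi)$, all with $\abs{u}\le N\,\Eb\abs{g_1}+o(N)$. So Equation \eqref{eqn:packing} gives $k\theta\le B\,\Eb\abs{g_1}$.
\end{proof}

\section{Finite entropy random walks meet each other}\label{sec:entropy}

We keep the notation of Section \ref{subsec:marked}. In this section we assume that $\msf$ has finite entropy, and prove the following.

\begin{theorem}\label{thm:entropy}
The measure $\msf$ has finite multiplicity.
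\end{theorem}

Together with Propositions \ref{prop:criterion} and \ref{prop:moment}, this proves Theorem \ref{thm:main}.

For a.e.\ $\gb\in E$, let $0=n_0<n_1<\cdots$ be the non-negative marked times. Given $M\in\Nb$, we group them $M$ at a time and set
$$
b_j(\gb):=w_{n_{(j-1)M}}^{-1}w_{n_{jM}},\qquad j\ge1.
$$

\begin{lemma}\label{lem:meet}
There exist $M\in\Nb$, $L>0$, and a measurable set $E_0\subset E$ such that:
\begin{enumerate}
\item For a.e.\ $\gb\in\Omega$, we have $S^n\gb\in E_0$ for infinitely many $n\ge0$.
\item Suppose $\gb,\gb'\in E_0$, and $(u_j)_{j\ge0}$, $(u'_j)_{j\ge0}$ are chains toward the same point, with steps $b_j(\gb)$ and $b_j(\gb')$ respectively. Then for all large $N$ with $\abs{u_N}\le\abs{u'_N}$,
$$
\#\left\{1\le j\le N:\big|\abs{u_j}-\abs{u'_i}\big|\le L\text{ for some }i\right\}\ge N/2.
$$
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma.

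\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $\Omega_0$ be the conull set on which $\zeta$ exists and (1) holds. Suppose $a_l\zeta(\gb^l)=\xi$ for $1\le l\le k$, with $\gb^l\in\Omega_0$ and distinct cosets $a_l\Hsf$. For each $l$, take a large $n$ with $S^n\gb^l\in E_0$, and consider every $M$-th marked time starting from $n$. By Lemma \ref{lem:chains}, this gives a chain $(u^l_j)_{j\ge0}$ toward $\xi$ which lies in $a_l\Hsf$ and has steps $b_j(S^n\gb^l)$.

Take $N$ large enough for (2) to apply to all ordered pairs of these chains, and relabel so that $\abs{u^1_N}\le\abs{u^l_N}$ for all $l$. By (2) and the pigeonhole principle, there is $j$ such that at least $(k-1)/2$ of the other chains contain an element $u$ with $\big|\abs{u}-|u^1_j|\big|\le L$. These elements of $Z_D(o,\xi)$ lie in distinct cosets. So Equation \eqref{eqn:packing} gives $(k-1)/2\le B(2L+1)$.
\end{proof}

\subsection{Labels with small entropy}

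Let $\Pb_E:=\Pb(\,\cdot\mid E)$, and let $T:E\to E$ be the first return map of $S$. It preserves $\Pb_E$ and is ergodic. Entropies of random variables are taken with respect to $\Pb_E$.

For $b\in\Gsf$ and $R>0$, let $b^{>R}$ be $b$ if $\abs{b}>R$, and a blank symbol otherwise. If $b$ is a random element of finite entropy, then $\Ent(b^{>R})\to0$ as $R\to+\infty$.

\begin{lemma}\label{lem:small entropy}
Each $w_{n_M}$ has finite entropy, and $\Ent\big(n_M,\floor{\abs{w_{n_M}}}\big)=o(M)$ as $M\to+\infty$.
\end{lemma}

\begin{proof}
Consider the probability measure $\mu:=\sum_{r\ge1}2^{-r}\msf^{*r}$. By Gibbs' inequality and Kac's formula,
\begin{align*}
\Ent(w_{n_1})\le\int-\log\mu(w_{n_1})\,d\Pb_E&\le\int\sum_{i=1}^{n_1}\big(\log2-\log\msf(g_i)\big)\,d\Pb_E\\
&=\frac{\log2+\Ent(\msf)}{\theta}<+\infty.
\end{align*}
The elements $h_j:=w_{n_{j-1}}^{-1}w_{n_j}=w_{n_1}\circ T^{j-1}$ all have the same law. So $w_{n_M}=h_1\cdots h_M$ has finite entropy.

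The sequence $(w_{n_j})$ is a chain starting at $e$. By Equation \eqref{eqn:additive}, the values $h_1^{>R},\dots,h_M^{>R}$ confine $\abs{w_{n_M}}$ to an interval of length $(R+8D)M$. Hence
$$
\Ent\big(\floor{\abs{w_{n_M}}}\big)\le M\Ent(h_1^{>R})+\log\big((R+8D)M+2\big).
$$
Also, $n_M$ is a positive integer with mean $M/\theta$, so $\Ent(n_M)\le1+\log(M/\theta)$. Now divide by $M$, let $M\to+\infty$, and then let $R\to+\infty$.
\end{proof}

The group $\Hsf$ contains a free group of rank two. Since $\msf(e)>0$, it is generated by the support of the symmetric measure $\check\msf*\msf$, where $\check\msf(g):=\msf(g^{-1})$. So by Kesten's theorem \cite{Kes}, convolution by $\msf$ has norm less than one on $\ell^2(\Hsf)$. Hence we can fix $\epsilon>0$ such that
\begin{equation}\label{eqn:Kesten}
\msf^{*r}(g)\le e^{-32\epsilon r}\quad\text{for all }g\in\Gsf,\ r\ge1.
\end{equation}
Let $C_0:=2B^2(8D+4)^4$. By Lemma \ref{lem:small entropy}, we can first fix $M$ with
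$$
C_0\le e^{\epsilon M}\quad\text{and}\quad\Ent\big(n_M,\floor{\abs{w_{n_M}}}\big)<\epsilon M/2,
$$
and then fix $L\ge\abs{f}$ with
$$
\Ent(w_{n_M}^{>L})<\epsilon M/2\quad\text{and}\quad\Pb_E(\abs{w_{n_M}}>L)\le e^{-4\epsilon M}.
$$

The $j$-th \emph{label} of $\gb\in E$ is
$$
\Lambda_j(\gb):=\big(n_{jM}-n_{(j-1)M},\ \floor{\abs{b_j(\gb)}},\ b_j(\gb)^{>L}\big)=\Lambda_1(T^{(j-1)M}\gb).
$$
A label is \emph{long} if its last entry is not blank. The law $\pi$ of $\Lambda_1$ satisfies $\Ent(\pi)<\epsilon M$. Let $\Tc_N$ be the set of label sequences $(\lambda_1,\dots,\lambda_N)$ with $\prod_j\pi(\lambda_j)\ge e^{-\epsilon MN}$. Since $\pi(\lambda)\le e^{-4\epsilon M}$ for every long label $\lambda$,
\begin{equation}\label{eqn:typical}
\#\Tc_N\le e^{\epsilon MN},\text{ and each element of }\Tc_N\text{ has at most }N/4\text{ long labels.}
\end{equation}

\subsection{Hidden steps}

An \emph{$N$-pair} consists of two chains $(u_j)_{j=0}^N$ and $(u'_j)_{j=0}^N$ toward the same point with $\big|\abs{u_0}-\abs{u'_0}\big|\le N$. Denote their steps by $b_j$ and $b'_j$. An index $1\le j\le N$ is \emph{hidden} if there is $i$ with
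\begin{equation}\label{eqn:hidden}
\abs{b'_i}>L\quad\text{and}\quad|u'_{i-1}|\le\abs{u_{j-1}}<\abs{u_j}\le\abs{u'_i}-\abs{f}.
\end{equation}
The \emph{trace} of the pair is the set $J$ of hidden indices together with the steps $(b_j)_{j\in J}$. A chain with steps $b_j$ \emph{fits} a label sequence if for each $j$ the last two entries of the $j$-th label are $\floor{\abs{b_j}}$ and $b_j^{>L}$.

The next lemma says that the labels nearly determine the hidden steps. It is essential that $C_0$ does not depend on $M$ or $L$.

\begin{lemma}\label{lem:count}
Fix two label sequences of length $N$. The $N$-pairs whose first and second chains fit these respective sequences have at most $(2N+1)C_0^N$ different traces.
\end{lemma}

\begin{proof}
Let $s_j:=\floor{\abs{u_j}}$ and $s'_j:=\floor{|u'_j|}$. There are at most $2N+1$ possibilities for $s_0-s'_0$. By Equation \eqref{eqn:additive}, the labels leave at most $8D+4$ possibilities for each $s_j-s_{j-1}$ and each $s'_j-s'_{j-1}$. There are at most $2^N$ possibilities for $J$. Fix all of these. Then all differences $s_j-s'_i$ are determined.

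Let $j\in J$. The index $i$ in Equation \eqref{eqn:hidden} is determined, because it is the least index with $s'_i>s_j$. The element $b'_i$ is then read off from its label. For $l\in\{j-1,j\}$, let $v_l:=(u'_{i-1})^{-1}u_l$. By Lemma \ref{lem:geometry}(d) and (b),
$$
v_l\in Z_{5D}(o,b'_io)\quad\text{and}\quad-1\le\abs{v_l}-(s_l-s'_{i-1})\le8D+1.
$$
By Equation \eqref{eqn:packing}, there are at most $B(8D+3)$ possibilities for $v_l$. So there are at most $B^2(8D+3)^2$ possibilities for $b_j=v_{j-1}^{-1}v_j$. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:meet}}

Let $A_N$ be the set of $\gb\in E$ such that $(\Lambda_j(\gb))_{j\le N}\in\Tc_N$ and there exists an $N$-pair for which
\begin{itemize}
\item the first chain has steps $b_1(\gb),\dots,b_N(\gb)$,
\item the second chain fits some element of $\Tc_N$, and
\item at least $N/8$ indices are hidden.
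\end{itemize}
This set is measurable, since membership depends only on finitely many discrete random variables.

To estimate $\Pb(A_N)$, fix the two elements of $\Tc_N$, and a trace $(\beta_j)_{j\in J}$ with $\#J\ge N/8$. The labels of $\gb$ determine the times $n_{jM}$ for $j\le N$, and these are at least $M$ apart. So the equations $b_j(\gb)=\beta_j$, $j\in J$, prescribe the products of the increments $g_i$ over $\#J$ disjoint deterministic time intervals, each of length at least $M$. By independence and Equation \eqref{eqn:Kesten}, this has probability at most $e^{-4\epsilon MN}$. Hence Equation \eqref{eqn:typical} and Lemma \ref{lem:count} give
$$
\Pb(A_N)\le e^{2\epsilon MN}(2N+1)C_0^Ne^{-4\epsilon MN}\le(2N+1)e^{-\epsilon MN}.
$$
So $\limsup_NA_N$ is a null set. Define
$$
E_0:=\{\gb\in E:(\Lambda_j(\gb))_{j\le N}\in\Tc_N\text{ and }\gb\notin A_N\text{ for all large }N\}.
$$

We verify (1), keeping in mind that $T^M$ need not be ergodic. By the ergodic theorem, for a.e.\ $\gb\in E$ the limits
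$$
\lim_{N\to+\infty}\frac1N\sum_{j=1}^N-\log\pi\big(\Lambda_j(T^r\gb)\big),\qquad r\ge0,
$$
exist and are $M$-periodic in $r$. Since $T$ is ergodic, their average over a period is $\Ent(\pi)<\epsilon M$. Further, for a.e.\ $\gb\in E$ no iterate $T^r\gb$ lies in $\limsup_NA_N$. Hence $T^r\gb\in E_0$ for infinitely many $r$. As almost every orbit of $S$ enters $E$, this proves (1).

Now consider chains as in (2). For large $N$, their first $N+1$ terms form an $N$-pair, the first $N$ labels of $\gb$ and of $\gb'$ form elements of $\Tc_N$, and $\gb\notin A_N$. So fewer than $N/8$ indices are hidden.

Suppose $\abs{u_N}\le\abs{u'_N}$, and call $1\le j\le N$ \emph{far} if $\big|\abs{u_j}-\abs{u'_i}\big|>L$ for all $i$. Since $\abs{u_j}\ge j$, at most $\abs{u'_0}$ far indices satisfy $\abs{u_j}<\abs{u'_0}$. Every other far index satisfies
$$
|u'_{i-1}|+L<\abs{u_j}<\abs{u'_i}-L
$$
for some $1\le i\le N$. This forces $\abs{b'_i}>L$, so by Equation \eqref{eqn:typical} at most $N/4$ values of $i$ occur. For a fixed $i$, the indices $j$ satisfying these inequalities are consecutive. Since $L\ge\abs{f}$, all of them except possibly the first are hidden. Therefore the number of far indices is at most $\abs{u'_0}+N/4+N/8$, which is at most $N/2$ for large $N$. \qed

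\subsection{Proof of Corollary \ref{cor:MCG}}

Let $X$ be the curve graph of $\Sigma$. It is Gromov hyperbolic, and pseudo-Anosov elements are loxodromic and WPD (\cite{MM}, \cite{BF}). By \cite{KM}, the walks driven by $\msf$ and $\msf'$ almost surely converge in Thurston's compactification to minimal (in fact uniquely ergodic) foliations. By \cite{Kla}, the coarse projection from Teichm\"uller space to $X$ extends continuously to an equivariant map from the set of minimal foliations in $\PMF$ to $\partial X$. So both walks converge to $\partial X$, and their hitting measures on $\partial X$ are the push-forwards of those on $\PMF$.

A semigroup with unbounded orbits which generates a non-elementary group contains two loxodromic elements with disjoint fixed point sets (\cite[Theorem 6.2.3 and Proposition 6.2.14]{DSU}, see \cite[Section 2.4.1]{KZ}). So $\msf$ and $\msf'$ are WPD measures. Push-forwards of non-singular measures are non-singular, so Theorem \ref{thm:main} applies. \qed

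\section{Fractional moments}\label{sec:fractional}

In this section we prove Theorem \ref{thm:fractional} by counting the elements of $\Hsf$ along a typical geodesic. We need the following standard consequence of Nash's method, and include the proof since $\msf'$ need not be symmetric.

\begin{lemma}\label{lem:Nash}
Suppose $\msf'(e)>0$, the group $\Hsf'=\ip{\supp\msf'}$ is finitely generated, and $[\Hsf':\Hsf'\cap\Hsf]=+\infty$. Then there is $C>0$ such that $(\msf')^{*n}(\Hsf g)\le Cn^{-1/2}$ for all $g\in\Gsf$ and $n\ge1$.
\end{lemma}

\begin{proof}
Fix a finite subset $F\subset\supp\msf'$ that generates $\Hsf'$. The Schreier graph on $V:=\Hsf\backslash\Hsf\Hsf'$ defined by $F$ is infinite, connected, and locally finite. For $\psi\in\ell^2(V)$, write $\psi_g(v):=\psi(vg)$ and $Q\psi:=\sum_g\msf'(g)\psi_g$. Then
$$
\norm{\psi}_2^2-\norm{Q\psi}_2^2=\frac12\sum_{g,h}\msf'(g)\msf'(h)\norm{\psi_g-\psi_h}_2^2\ge\msf'(e)\sum_{s\in F}\msf'(s)\norm{\psi-\psi_s}_2^2.
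$$
Suppose $\psi\ge0$ and $\norm{\psi}_1=1$. Summing along an infinite simple path that starts at a maximum of $\psi$,
$$
\norm{\psi}_2^4\le\norm{\psi}_\infty^2\le\sum_{s\in F}\norm{\psi^2-\psi_s^2}_1\le2\norm{\psi}_2\sum_{s\in F}\norm{\psi-\psi_s}_2.
$$
Hence $\norm{Q\psi}_2^2\le\norm{\psi}_2^2-c\norm{\psi}_2^6$ for a constant $c>0$.

So for $v\in V$, the numbers $\alpha_n:=\norm{Q^n\mathbf 1_v}_2^2$ satisfy $\alpha_{n+1}^{-2}\ge\alpha_n^{-2}+2c$, and therefore $\alpha_n\le(1+2cn)^{-1/2}$. The same holds for the adjoint $Q^*$. The lemma now follows from
$$
(\msf')^{*n}(v)=(Q^n\mathbf 1_v)(\Hsf)\le\big\|Q^{\floor{n/2}}\mathbf 1_v\big\|_2\,\big\|(Q^*)^{\lceil n/2\rceil}\mathbf 1_{\Hsf}\big\|_2,
$$
since cosets outside $V$ have measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractional}]
Normalize $\msf$ as in Section \ref{subsec:marked} and assume $\msf'(e)>0$. Let $\nu$ and $\nu'$ be the hitting measures. For $\xi\in\partial X$ and $R>0$, let
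$$
\mathcal N(\xi,R):=\#\{h\in\Hsf\cap Z_{D/2}(o,\xi):\abs{h}\le R\}.
$$
This is finite by Equation \eqref{eqn:packing}, and it is a Borel function of $\xi$.

Since $q<1$, the Marcinkiewicz--Zygmund strong law gives $\abs{w_n}\le\sum_{i=1}^n\abs{g_i}=o(n^{1/q})$ almost surely. The marked times have positive density, and by Equation \eqref{eqn:marked} and Lemma \ref{lem:chains} they give distinct elements of $\Hsf\cap Z_{D/2}(o,\zeta)$. Hence
\begin{equation}\label{eqn:many}
\lim_{R\to+\infty}R^{-q}\mathcal N(\xi,R)=+\infty\quad\text{for $\nu$-a.e. }\xi.
\end{equation}

Suppose $[\Hsf':\Hsf'\cap\Hsf]=+\infty$. Let $(w'_n)$ be the $\msf'$-walk and $\zeta'$ its limit. By the same strong law if $p<1$, and the usual one if $p=1$, there is $c>0$ such that for $r_k:=\lceil c2^{kp}\rceil$ and $x_k:=w'_{r_k}$, almost surely $\abs{x_k}\le2^{k-1}$ for all large $k$. Let
$$
Y_k:=\#\{v\in Z_D(o,x_k^{-1}\zeta'):\abs{v}\le2^{k+2}\text{ and }x_k\in\Hsf v^{-1}\}.
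$$
The point $x_k^{-1}\zeta'$ is independent of $x_k$. So by Equation \eqref{eqn:packing} and Lemma \ref{lem:Nash},
$$
\Eb Y_k\le B(2^{k+2}+1)\,Cr_k^{-1/2}=O\big(2^{k(1-p/2)}\big)=O(2^{kq}).
$$

For large $k$, suppose $h\in\Hsf\cap Z_{D/2}(o,\zeta')$ and $2^k<\abs{h}\le2^{k+1}$. Then $h\in Z_D(x_ko,\zeta')$ by Lemma \ref{lem:geometry}(c), so $x_k^{-1}h$ is counted by $Y_k$. Thus almost surely $\mathcal N(\zeta',2^K)-\sum_{k=1}^{K}Y_k$ is bounded above in $K$. Since $\Eb\sum_{k=1}^KY_k=O(2^{Kq})$, Fatou's lemma gives
$$
\liminf_{K\to+\infty}2^{-Kq}\mathcal N(\xi,2^K)<+\infty\quad\text{for $\nu'$-a.e. }\xi.
$$
Comparing with Equation \eqref{eqn:many}, we conclude that $\nu\perp\nu'$.
\end{proof}

\section{Induced walks and optimality}\label{sec:examples}

As in \cite[Section 6]{KZ}, our examples come from the first return to a normal subgroup. Suppose $\msf'$ is symmetric and non-elementary, with finite entropy and finite first moment. Let $\chi$ be a homomorphism from $\Hsf':=\ip{\supp\msf'}$ onto an abelian group. For the $\msf'$-walk $w_n=g_1\cdots g_n$, define
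$$
\tau:=\inf\{n\ge1:\chi(w_n)=0\}\quad\text{and}\quad R_n:=\#\{\chi(w_0),\dots,\chi(w_{n-1})\}.
$$

\begin{lemma}\label{lem:induced}
Suppose $\Eb R_n=o(n)$. Then $\tau$ is almost surely finite. The law $\msf$ of $w_\tau$ is symmetric, its support generates $\ker\chi$, and it has the same hitting measure as $\msf'$. Moreover, there exist $C>0$ and a random variable $W\ge\max\{\abs{w_\tau},-\log\msf(w_\tau)\}$ such that
$$
\Eb\min\{W,n\}\le C\,\Eb R_n\quad\text{for all }n\in\Nb.
$$
\end{lemma}

\begin{proof}
Counting each point of the range at its last visit gives the classical identity
$$
\Eb R_n=\sum_{i=0}^{n-1}\Pb(\tau>i)=\Eb\min\{\tau,n\}.
$$
So $\tau$ is almost surely finite. Reversing excursions shows that $\msf$ is symmetric. Any element of $\ker\chi$ is a word in $\supp\msf'$, and cutting the word at its returns to $\ker\chi$ writes it as a product of elements of $\supp\msf$. The $\msf$-walk is a subsequence of the $\msf'$-walk, so it has the same limit.

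Let $c(g):=1+\abs{g}-\log\msf'(g)$ and $W:=\sum_{i=1}^{\tau}c(g_i)$. The lower bound on $W$ holds because $\msf(w_\tau)\ge\prod_{i=1}^{\tau}\msf'(g_i)$. Since $c\ge1$, we have $\min\{W,n\}\le\sum_{i=1}^{\min\{\tau,n\}}c(g_i)$. Wald's identity then gives the last claim with $C=\Eb c(g_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We use a recurrent walk on $\bigoplus_{\Nb}\Zb/2\Zb$, of the kind studied by Darling and Erd\H os \cite{DE}. Let $a,b$ be a basis of $\Fsf_2$. The elements $a_i:=b^iab^{-i}$, $i\ge1$, freely generate a subgroup $\Hsf'$. Let $\chi:\Hsf'\to\bigoplus_{\Nb}\Zb/2\Zb$ send $a_i$ to the $i$-th basis vector. Its kernel is non-elementary and has infinite index.

Choose integers $N_1<N_2<\cdots$ with $N_k\ge4^k$ and $\varphi(t)\le4^{-k}t$ for all $t\ge N_k$. Then
\begin{equation}\label{eqn:phi}
\varphi(t)\le\varphi(N_1)+\sum_{k\ge1}4^{-k}\min\{t,N_{k+1}\}\quad\text{for all }t\ge0.
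\end{equation}
Define a positive probability vector $(p_i)_{i\ge1}$ by $\sum_{i>k}p_i=1/N_{k+1}$ for all $k\ge1$, and set $\msf'(a_i^{\pm1}):=p_i/2$. Since $\abs{a_i}=2i+1$ and $p_i\le4^{-i}$ for $i\ge2$, the measure $\msf'$ has a finite exponential moment and finite entropy.

Between two uses of generators of index greater than $k$, the walk $\chi(w_n)$ stays in one coset of a subgroup of order $2^k$. Hence for all $k$ and $n$,
$$
\Eb R_n\le2^k(1+n/N_{k+1}).
$$
In particular $\Eb R_n=o(n)$, and $\Eb R_{N_{k+1}}\le2^{k+1}$. Let $\msf$ and $W$ be as in Lemma \ref{lem:induced}. By Equation \eqref{eqn:phi},
$$
\Eb\varphi(W)\le\varphi(N_1)+C\sum_{k\ge1}4^{-k}2^{k+1}<+\infty.
$$
Since $\varphi$ is non-decreasing, $\msf$ has the required properties. \qed

\subsection{Proof of Corollary \ref{cor:fiber}}

For (1), apply Theorem \ref{thm:main} with $\Gsf=\Gamma$. Since $\Gamma/\pi_1(\Sigma)\cong\Zb$ is torsion-free, $\Hhat=\pi_1(\Sigma)$. This gives the first assertion.

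For the second, let $A$ be the set in Theorem \ref{thm:main} and let $\Gamma_2<\Gamma$ be the preimage of $2\Zb$. The sets $\Gamma_2A$ and $(\Gamma\smallsetminus\Gamma_2)A$ are disjoint and $\Gamma_2$-invariant. A $\Gamma$-quasi-invariant measure that is not singular to $\nu$ gives positive mass to both, so it is not totally ergodic. (This last step is as in \cite{Ham}.)

For (2), the Lyons--Sullivan discretization of Brownian motion \cite{LS} provides a measure with full support on $\Gamma$ whose hitting measure is in the Lebesgue class. It can be chosen symmetric \cite{BL} and with a finite exponential moment \cite{BP}. So we can assume that $\nu'$ is the hitting measure of a symmetric measure $\msf'$ with finite second moment whose support generates $\Gamma$.

If $\msf$ has finite $q$-th moment for some $q\ge1/2$, then $\nu\perp\nu'$ by Theorem \ref{thm:fractional}, applied with the exponents $1$ and $1/2$.

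Conversely, let $\chi:\Gamma\to\Zb$ be the quotient map. Then $\chi(w_n)$ is a centered walk with finite variance, so $\Eb R_n=O(n^{1/2})$ by Doob's maximal inequality. Lemma \ref{lem:induced} gives a measure $\msf$ with $\ip{\supp\msf}=\pi_1(\Sigma)$, hitting measure $\nu'$, and
$$
\msf(\{g:\abs{g}\ge n\})\le n^{-1}\,\Eb\min\{W,n\}=O(n^{-1/2}).
$$
Hence $\msf$ has finite $q$-th moment for every $q<1/2$. \qed

\end{document}
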